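\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\Ri}{{\bf R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1}\quad}

\begin{document}

\title{Two-sided kernel bounds for degenerate elliptic operators of Gru\v{s}in type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a divergence form operator on $L_2(\Ri\times\Ri^m)$ whose real, symmetric, measurable coefficients are equivalent to those of
\[
-\partial_{x_1}w_1(|x_1|)^2\,\partial_{x_1}-w_2(|x_1|)^2\,\nabla_{x_2}^2\;,
\]
where $w_1,w_2$ are non-decreasing doubling weights and $w_1$ has order of growth less than one. We prove matching upper and lower bounds for the heat kernel at all times. Between points on the same side of the hyperplane $x_1=0$ the kernel is Gaussian. Between points on opposite sides it is Gaussian multiplied by an explicit ratio of integrals of $w_1^{-2}$.

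For power weights this sharpens the upper bound of Robinson and Sikora and supplies the corresponding lower bound. In particular it settles the remaining range of their parameters, in which the semigroup is ergodic but the Poincar\'e inequality fails. We also characterize the weights for which Gaussian lower bounds, or the Liouville property, hold.
\end{abstract}

\section{Introduction}\label{S1}

This paper determines, up to constants, the kernel $K_t$ of the semigroup $S_t=e^{-tH}$ for a class of degenerate operators
\[
H=-\sum_{i,j=1}^{1+m}\partial_i\,c_{ij}\,\partial_j
\]
on $L_2(\Ri\times\Ri^m)$, $m\geq0$. We write $x=(x_1,x_2)$ with $x_1\in\Ri$ and $x_2\in\Ri^m$. The matrix $C=(c_{ij})$ is real, symmetric and measurable, and
\begin{equation}\label{eC}
A^{-1}C_w\leq C\leq A\,C_w\;,\qquad C_w(x)=w_1(|x_1|)^2\oplus w_2(|x_1|)^2I_m\;,
\end{equation}
almost everywhere. The weights $w_i\colon(0,\infty)\to(0,\infty)$ are continuous and non-decreasing, and
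\begin{equation}\label{ew}
w_i(\lambda s)\leq A\,\lambda^{\gamma_i}w_i(s)\qquad(s>0,\ \lambda\geq1)
\end{equation}
with $\gamma_1\in[0,1)$ and $\gamma_2\geq0$. No symmetry or regularity of $C$ beyond this is assumed.

The Gru\v{s}in operators of Robinson and Sikora \cite{RS08} act on $\Ri^n\times\Ri^m$. Their weights are $w_i(s)=s^{\delta_i}$ for $s\leq1$ and $w_i(s)=s^{\delta_i'}$ for $s\geq1$, with $\delta_1,\delta_1'\in[0,1)$ and $\delta_2,\delta_2'\geq0$. Thus all of those with $n=1$ satisfy (\ref{eC}) and (\ref{ew}). The main result of \cite{RS08} (Theorems~6.1 and 6.4, Corollary~6.6) is that $S$ is conservative and
\begin{equation}\label{eRS}
K_t(x;y)\leq a_\varepsilon\,\big(V(x;t^{1/2})\,V(y;t^{1/2})\big)^{-1/2}\,e^{-d(x;y)^2/(4(1+\varepsilon)t)}
\end{equation}
for each $\varepsilon>0$. Here $d$ is the Riemannian distance of $H$ and $V(x;r)$ is the volume of the ball $B(x;r)$.

To describe the improvement define $r_t$ by $\int_0^{r_t}w_1^{-1}=t^{1/2}$ and set
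\begin{equation}\label{etheta}
\theta_t(x)=\int_{|x_1|\wedge r_t}^{r_{4t}}w_1^{-2}\;\bigg/\int_0^{r_{4t}}w_1^{-2}\;,\qquad
\Theta_t(x;y)=\begin{cases}1&\text{if }x_1y_1>0,\\ \theta_t(x)\vee\theta_t(y)&\text{if }x_1y_1<0,\end{cases}
\end{equation}
with $\theta_t=0$ if $w_1^{-2}$ is not integrable at the origin. We prove in Theorem~\ref{tmain} that
\[
a\,\Theta_t(x;y)\,\frac{e^{-\omega d(x;y)^2/t}}{V(x;t^{1/2})}\;\leq\; K_t(x;y)\;\leq\; a_\varepsilon\,\Theta_t(x;y)\,\frac{e^{-d(x;y)^2/(4(1+\varepsilon)t)}}{\big(V(x;t^{1/2})\,V(y;t^{1/2})\big)^{1/2}}
\]
for all $t>0$ and $x_1,y_1\neq0$. So (\ref{eRS}) gains the factor $\Theta_t\leq1$ with no loss in the exponent, and this factor is optimal.

The factor measures the difficulty of crossing the hyperplane $x_1=0$. For power weights it is comparable to $1$ if $\delta_1\vee\delta_1'<1/2$, and crossing is impossible if $\delta_1\geq1/2$. In the remaining range $\delta_1<1/2\leq\delta_1'$ it can be as small as a negative power of $t$, or as $1/\log t$ when $\delta_1'=1/2$.

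\smallskip

The closest earlier work is \cite{RS14}. There Robinson and Sikora proved the Poincar\'e inequality, and hence two-sided Gaussian bounds, for $n\geq2$ and for $n=1$ with $\delta_1\vee\delta_1'<1/2$. They did the same on each half-space for $n=1$ and $\delta_1\geq1/2$. For $n=1$ and $\delta_1<1/2\leq\delta_1'$ they showed that the inequality is only local and pointed out the analogy with manifolds with ends. To our knowledge neither matching bounds nor a global Gaussian lower bound within a half-space were known in that range. Together with their result for $n\geq2$, our theorem gives matching bounds for every operator of \cite{RS08}. The recent papers \cite{CLTY} and \cite{He} concern exactly homogeneous model operators, and treat kernel asymptotics and Riesz transforms respectively.

For ends joined along a compact set, which corresponds to $m=0$, bounds of the above shape are due to Grigor'yan and Saloff-Coste \cite{GSC09}; see \cite{GISC} for parabolic ends. If $m\geq1$ the junction is not compact. Grigor'yan and Ishiwata \cite{GI} treated two copies of $\Ri^n$ joined along a surface of revolution. Dautenhahn and Saloff-Coste \cite{DSC} recently treated graphs joined along an infinite set. Their main theorem requires each piece to be uniformly transient relative to the junction, the discrete analogue of $\delta_1'>1/2$, and they describe the obstacles to a continuous version. Our argument needs no transience and uses no Dirichlet kernel. It estimates the probability of crossing at one scale by an energy identity and then follows the mass of a half-space through the dyadic scales. The classical tools involved are credited where they are used.

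\section{Preliminaries}\label{S2}

In this section we define $H$, introduce a convenient coordinate and collect the elementary properties of $\theta_t$. The letters $a,a',\omega,\nu$ denote positive constants which may change from line to line. They depend only on $m,A,\gamma_1,\gamma_2$ and on parameters shown as subscripts. We write $f\sim g$ if $a\,f\leq g\leq a'f$. If $m=0$ the variable $x_2$ is omitted and balls in $\Ri^m$ are assigned measure one.

Let $\Omega_\pm=\{x:\pm x_1>0\}$ and $X=\Omega_+\cup\Omega_-$. Set $\Gamma(\varphi,\psi)=\sum c_{ij}\,\partial_i\varphi\,\partial_j\psi$ and $\Gamma(\varphi)=\Gamma(\varphi,\varphi)$. The form $\int\Gamma(\varphi)$ on $C_c^\infty(\Ri^{1+m})$ is closable because $C$ is locally uniformly elliptic on $X$. Its closure $h$ is a regular, strongly local Dirichlet form \cite{FOT}, and $H$ is the associated self-adjoint operator. The domain $D(h)$ depends only on the weights, it is contained in $W^{1,2}_{\rm loc}(X)$, and $h(\varphi,\psi)=\int_X\Gamma(\varphi,\psi)$ on $D(h)$. The distance is
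\[
d(x;y)=\sup\{\psi(x)-\psi(y):\psi\in W^{1,\infty}(\Ri^{1+m}),\ \Gamma(\psi)\leq1\}\;.
\]

Put $\ell(s)=\int_0^sw_1^{-1}$. By (\ref{ew}) one has $\ell(s)\sim s/w_1(s)$ and $\ell(\lambda s)\geq A^{-1}\lambda^{1-\gamma_1}\ell(s)$ for $\lambda\geq1$. Hence $\ell$ is a homeomorphism of $[0,\infty)$, and the non-decreasing functions $\mu=w_1\circ\ell^{-1}$ and $W=w_2\circ\ell^{-1}$ satisfy
\begin{equation}\label{edoub}
\mu(\lambda r)\leq a\,\lambda^\nu\mu(r)\;,\qquad W(\lambda r)\leq a\,\lambda^\nu W(r)\qquad(\lambda\geq1)\;.
\end{equation}
We replace $x_1$ by the coordinate $\xi=\xi_x={\rm sgn}(x_1)\,\ell(|x_1|)$. Then
\[
dx=\mu(|\xi|)\,d\xi\,dx_2\;,\qquad\Gamma(\varphi)\sim|\partial_\xi\varphi|^2+W(|\xi|)^2|\nabla_{x_2}\varphi|^2\;.
\]
(In \cite{RS08} the form is closed from the functions of $W^{1,2}$ with finite energy. This gives the same $h$: multiply by $\chi_1(\xi/r)\chi_2(x_2/(rW(r)))$, where the $\chi_i\in C_c^\infty$ equal one near the origin, mollify and let $r\to\infty$.)

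Define the resistance $R(r,r')=\int_r^{r'}\mu^{-1}$. Then (\ref{etheta}) becomes
\[
\theta_t(x)=R(|\xi_x|\wedge t^{1/2},2t^{1/2})/R(0,2t^{1/2})\;.
\]
We also need the quantities
\[
\kappa_t=\frac{t^{1/2}}{\mu(t^{1/2})\,R(0,2t^{1/2})}\;,\qquad v_t(x)=\frac{\mu(t^{1/2})}{\mu(|\xi_x|\wedge t^{1/2})}\geq1\;.
\]
If $R(0,1)=\infty$ then $\theta_t=\kappa_t=0$.

\begin{lemma}\label{ltheta}
Let $x\in X$ and $t>0$.
\begin{enumerate}
\item[\rm I.] $a\,\kappa_t\leq\theta_t(x)\leq2\,\kappa_t\,v_t(x)$ and $\kappa_t\leq1$.
\item[\rm II.] $R(0,\lambda r)\leq\lambda\,R(0,r)$ for $\lambda\geq1$. Moreover $\theta_{\lambda t}\sim\theta_t$ and $\kappa_{\lambda t}\sim\kappa_t$ for $\lambda\in[1,4]$.
\item[\rm III.] $\displaystyle\int_0^\infty\frac{ds}{s^{1/2}\mu(s^{1/2})}\,e^{-s/t-\omega\xi_x^2/s}\leq a_\omega\,R(|\xi_x|\wedge t^{1/2},2t^{1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b=|\xi_x|\wedge t^{1/2}$ and $N=R(b,2t^{1/2})$. Monotonicity of $\mu$ gives
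\[
t^{1/2}/\mu(2t^{1/2})\leq N\leq2t^{1/2}/\mu(b)\;,\qquad R(0,2t^{1/2})\geq t^{1/2}/\mu(t^{1/2})\;,
\]
and also the first assertion of II. This proves I. Replacing $t$ by $\lambda t$ changes $N$ by at most $R(t^{1/2},4t^{1/2})$, which is bounded by a multiple of both the old and the new value. The rest of II follows.

For III substitute $s=r^2$. The range $b\leq r\leq2t^{1/2}$ contributes at most $2N$. The range $r>2t^{1/2}$ contributes at most $a\,t^{1/2}/\mu(t^{1/2})\leq a'N$. If $r<b$ then $e^{-\omega b^2/r^2}/\mu(r)\leq a_\omega/\mu(b)$ by (\ref{edoub}), and $b/\mu(b)\leq a\,R(b,2b)\leq a\,N$.
\end{proof}

\section{Volume estimates}\label{S3}

In this section we compare the balls with the boxes
\[
Q(x;r)=\{y:|\xi_y-\xi_x|<r,\ |y_2-x_2|<r\,W(|\xi_x|+r)\}
\]
and estimate some Gaussian integrals. Comparisons of this kind go back to \cite{FL}; for power weights see \cite{RS08}, Section~5.

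\begin{prop}\label{pgeo}
The following hold for all $x$ and all $r>0$.
\begin{enumerate}
\item[\rm I.] $B(x;r/a)\subseteq Q(x;r)\subseteq B(x;a\,r)$. In particular $|\xi_x-\xi_y|\leq a\,d(x;y)$.
\item[\rm II.] $V(x;r)\sim|Q(x;r)|\sim r^{1+m}\mu(|\xi_x|+r)\,W(|\xi_x|+r)^m$. If $x\in\Omega_\pm$ then also $|Q(x;r)\cap\Omega_\pm|\sim V(x;r)$.
\item[\rm III.] If $x,y$ lie in the same half-space and $N\geq1$, then it contains points $z_0=x,z_1,\ldots,z_N=y$ with $|\xi_{z_j}|\geq|\xi_x|\wedge|\xi_y|$ and $d(z_j;z_{j+1})\leq a\,d(x;y)/N$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume $\xi_x\geq0$ and let $y\in Q(x;r)$. Join $x$ to $y$ by three segments: increase $\xi$ to $\xi_x+r$, move from $x_2$ to $y_2$, and decrease $\xi$ to $\xi_y$. In the metric $d\xi^2+W^{-2}dx_2^2$ this path has length at most $4r$. Suppose $\psi$ is continuous, locally Lipschitz on $X$, and $\Gamma(\psi)\leq1$. Then the variation of $\psi$ on any subarc is at most a multiple of its length. This gives the second inclusion of I.

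For the first inclusion consider
\[
\psi(y)=r\wedge\big(|\xi_y-\xi_x|\vee|y_2-x_2|/W(|\xi_x|+r)\big)\;,
\]
which vanishes at $x$ and equals $r$ outside $Q(x;r)$. Let $\psi_k\in W^{1,\infty}$ be defined in the same way with $w_1^{-1}$ replaced by $k\wedge w_1^{-1}$ in the term $|\xi_y-\xi_x|$. Then $\psi_k\to\psi$ uniformly. For large $k$ the set $\{\psi_k<r\}$ lies in $\{|\xi|\leq|\xi_x|+2r\}$, so $\Gamma(\psi_k)\leq a$. Hence $d(x;y)\geq r/a$ outside $Q(x;r)$.

Statement II follows from I and (\ref{edoub}), since $\mu\sim\mu(\xi_x+r)$ on $(\xi_x+r/2,\xi_x+r)$. For III choose $r\sim d(x;y)$ with $y\in Q(x;r)$ and cut the path into $N$ arcs of equal length.
\end{proof}

After increasing $\nu$ we may assume that $\nu>2$ and
\begin{equation}\label{eV}
V(x;\lambda r)\leq a\,\lambda^\nu V(x;r)\;,\qquad V(x;r)\leq a\,(1+d(x;y)/r)^\nu\,V(y;r)
\end{equation}
for $\lambda\geq1$. These inequalities will often be used without comment. Now set
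\[
G^\omega_t(x;y)=V(x;t^{1/2})^{-1}e^{-\omega d(x;y)^2/t}
\]
and, for $\Lambda\geq1$,
\[
T_\Lambda(x;t)=\{y:d(x;y)\leq\Lambda t^{1/2},\ |\xi_y|\geq t^{1/2}/\Lambda\}\;.
\]

\begin{lemma}\label{lint}
For all $x$, all $t,\eta,\omega>0$ and all $\Lambda\geq1$,
\begin{gather}
\int dy\,G^\omega_t(x;y)\,v_t(y)\leq a_\omega\;,\qquad\int_{X\setminus T_\Lambda(x;t)}dy\,G^\omega_t(x;y)\,v_t(y)\leq a_\omega/\Lambda\;,\label{eint1}\\
\int_{|\xi_y|<\eta}dy\,G^\omega_t(x;y)\leq a_\omega\,\frac{\eta\,\mu(\eta)}{t^{1/2}\mu(t^{1/2})}\;.\label{eint2}
\end{gather}
\end{lemma}

\begin{proof}
Let $r\geq t^{1/2}$. The measure $v_t(y)\,dy=\mu(|\xi|\vee t^{1/2})\,d\xi\,dy_2$ has density at most $\mu(|\xi_x|+r)$ on $Q(x;r)$. So it gives mass at most $a\,V(x;r)$ to $Q(x;r)$, and mass at most $a\,V(x;r)/\Lambda$ to $Q(x;r)\cap\{|\xi|<t^{1/2}/\Lambda\}$. Similarly
\[
|Q(x;r)\cap\{|\xi|<\eta\}|\leq a\,V(x;r)\,\eta\,\mu(\eta)/(t^{1/2}\mu(t^{1/2}))\;.
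\]
Take $r=2^kt^{1/2}$, $k\geq0$, and sum over the successive differences of the boxes using Proposition~\ref{pgeo}.I and (\ref{eV}). It only remains to consider the region $d(x;y)>\Lambda t^{1/2}$ in (\ref{eint1}), and there $G^\omega_t\leq e^{-\omega\Lambda^2/2}G^{\omega/2}_t$.
\end{proof}

\section{Gaussian estimates}\label{S4}

In this section we extend (\ref{eRS}) to general weights and obtain lower bounds away from the hyperplane. For power weights the first result is contained in \cite{RS08}, apart from the classical interior regularity.

\begin{prop}\label{pup}
The semigroup has a symmetric kernel $K_t(x;y)\geq0$ which is continuous on $(0,\infty)\times X\times X$. It satisfies $\int dy\,K_t(x;y)=1$ and $(\ref{eRS})$ for all $x,y\in X$ and $t,\varepsilon>0$.
\end{prop}

We use the following results of Sturm. Consider a regular, strongly local Dirichlet form whose intrinsic distance $d_*$ induces the topology and has relatively compact balls. If the volume is doubling then the semigroup is conservative (\cite{St1}, Theorem~4). Suppose in addition that, for some $\nu>2$,
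\begin{equation}\label{eSob}
\|\varphi\|_{2\nu/(\nu-2)}^2\leq a\,|B|^{-2/\nu}\big(r^2h(\varphi)+\|\varphi\|_2^2\big)
\end{equation}
for every ball $B$ of radius $r$ and every $\varphi\in D(h)$ with compact support in $B$. Then there is a kernel which satisfies (\ref{eRS}) with $d_*$ in place of $d$ (\cite{St2}, Theorem~2.4). To verify (\ref{eSob}) it is enough to have a Poincar\'e inequality on each side separately.

\begin{lemma}\label{lP}
If $x\in\Omega_\pm$, $P=Q(x;r)\cap\Omega_\pm$ and $\varphi\in C_c^\infty(\Ri^{1+m})$ then
\[
\inf_{M\in\Ri}\int_P|\varphi-M|^2\leq a\,r^2\int_P\Gamma(\varphi)\;.
\]
\end{lemma}

\begin{proof}
Take $x\in\Omega_+$ and $\beta=\xi_x+r$. Then $P=I\times E$, where $I$ is a $\xi$-interval with right endpoint $\beta$ and $E$ is a ball of radius $rW(\beta)$. Let $J=(\beta-r/2,\beta)\subseteq I$. If $\zeta$ lies between $\xi\in I$ and $\xi'\in J$, then $\zeta\geq\xi$ or $\zeta\geq\beta/2$, and so $\mu(\xi)\leq a\,\mu(\zeta)$. The Cauchy--Schwarz inequality gives
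\[
\mu(\xi)\,|\varphi(\xi,y_2)-\varphi(\xi',y_2)|^2\leq a\,r\int_Id\zeta\,\mu(\zeta)\,|\partial_\zeta\varphi(\zeta,y_2)|^2\;.
\]
Let $\varphi_J(y_2)$ be the $d\xi$-average of $\varphi$ over $J$. It follows that $\int_P|\varphi-\varphi_J|^2\leq a\,r^2\int_P\Gamma(\varphi)$. If $M$ is the average of $\varphi_J$ over $E$, the Euclidean Poincar\'e inequality gives
\[
\int_P|\varphi_J-M|^2\leq a\,r^2\mu(\beta)\,W(\beta)^2\int_{J\times E}d\xi\,dy_2\,|\nabla_{y_2}\varphi|^2\leq a'r^2\int_P\Gamma(\varphi)\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pup}]
The trial functions for $d_*$ include those for $d$, and they are continuous and locally Lipschitz on $X$. So the path argument of Proposition~\ref{pgeo} shows that $d\leq d_*\leq a\,d$. The geometric hypotheses follow.

Let $B=B(x;r)$, $\varphi\in C_c^\infty(B)$ and $0<s\leq r$. Choose a maximal $s$-separated set in each of $B\cap\Omega_\pm$. The half-boxes $P_j=Q(z_j;a\,s)\cap\Omega_\pm$ centred at these points cover $B\cap X$ with bounded overlap, and $|P_j|\geq a\,(s/r)^\nu|B|$. By Lemma~\ref{lP},
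\[
\|\varphi\|_2^2\leq\sum_j\Big(a\,s^2\int_{P_j}\Gamma(\varphi)+|P_j|^{-1}\Big(\int_{P_j}|\varphi|\Big)^2\Big)
\leq a'\big(s^2h(\varphi)+(r/s)^\nu|B|^{-1}\|\varphi\|_1^2\big)\;.
\]
If $h(\varphi)$ is replaced by $h(\varphi)+r^{-2}\|\varphi\|_2^2$, the resulting bound holds for all $s>0$. Optimization gives the Nash inequality
\[
\|\varphi\|_2^{2+4/\nu}\leq a\,|B|^{-2/\nu}\big(r^2h(\varphi)+\|\varphi\|_2^2\big)\,\|\varphi\|_1^{4/\nu}\;,
\]
which implies (\ref{eSob}) by truncation \cite{BCLS}. Thus Sturm's results apply. Since $C$ is locally uniformly elliptic on $X$, interior H\"older regularity \cite{Mos} provides the continuous version of the kernel. By dominated convergence, conservation and the semigroup law then hold at every point of $X$.
\end{proof}

We record a weighted form of (\ref{eRS}). Apply (\ref{eRS}) with $\varepsilon/2$, and use (\ref{eV}) and the inequality $\rho d-d^2/(4(1+\varepsilon)s)\leq(1+\varepsilon)\rho^2s$. One obtains
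\begin{equation}\label{eDav}
K_s(x;z)\,e^{\rho\,d(x;z)}\leq a_\varepsilon\,e^{(1+\varepsilon)\rho^2s}\,G_s^{\omega_\varepsilon}(x;z)\qquad(\rho\geq0)\;.
\end{equation}
The case $\rho=0$ and (\ref{eint1}) give
\begin{equation}\label{etail}
\int_{X\setminus T_\Lambda(x;t)}dy\,K_t(x;y)\,v_t(y)\leq a/\Lambda\;.
\end{equation}
Since $v_t\geq1$, most of the mass of $K_t(x;\cdot)$ lies in $T_\Lambda(x;t)$. We denote the mass on the two sides by
\[
\pi^\pm_{t,\Lambda}(x)=\int_{T_\Lambda(x;t)\cap\Omega_\pm}dy\,K_t(x;y)\;.
\]

\begin{lemma}\label{lH}
Let $\Lambda\geq1$, $t>0$ and $x,y\in X$ with $d(x;y)\leq\Lambda t^{1/2}$. In {\rm I} and {\rm II} assume also that $x_1y_1>0$ and $|\xi_x|,|\xi_y|\geq t^{1/2}/\Lambda$.
\begin{enumerate}
\item[\rm I.] If $s\geq t/\Lambda$ and $t/\Lambda\leq s'-s\leq\Lambda t$, then $K_s(x;z)\leq a_\Lambda\,K_{s'}(y;z)$ for all $z\in X$.
\item[\rm II.] $K_t(x;y)\geq a_\Lambda\,V(x;t^{1/2})^{-1}$.
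\item[\rm III.] $K_{3t}(x;y)\geq a_\Lambda\,V(x;t^{1/2})^{-1}\big(\pi^+_{t,\Lambda}(x)\,\pi^+_{t,\Lambda}(y)+\pi^-_{t,\Lambda}(x)\,\pi^-_{t,\Lambda}(y)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|\xi_{x'}|\geq2r$, the weights are comparable on $Q(x';r)$ to their values at $x'$. Divide the original coordinates by $r\,w_1(|x'_1|)$ and $r\,w_2(|x'_1|)$, and divide time by $r^2$. The heat equation on $Q(x';r)$ becomes uniformly parabolic on a box of size comparable to one, with constants independent of $x'$ and $r$. So Moser's Harnack inequality \cite{Mos} applies to $(s,x)\mapsto K_s(x;z)$. Iterate it along the chain of Proposition~\ref{pgeo}.III, with $N$ large depending only on $\Lambda$ and with $r^2\sim(s'-s)/N$. This proves I.

By (\ref{etail}), half the mass of $K_{t/4}(x;\cdot)$ lies in a ball $B(x;a\,t^{1/2})$. As in \cite{RS08}, Corollary~6.7, the Cauchy--Schwarz inequality then gives
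\[
K_{t/2}(x;x)=\int dz\,K_{t/4}(x;z)^2\geq a\,V(x;t^{1/2})^{-1}\;.
\]
Now II follows from I.

For III write $K_{3t}(x;y)=\iint dz\,dz'\,K_t(x;z)K_t(z;z')K_t(z';y)$. Keep only the pairs $z\in T_\Lambda(x;t)$, $z'\in T_\Lambda(y;t)$ which lie in a common half-space, and apply II with $3\Lambda$ to the middle factor.
\end{proof}

\section{Comparison of kernels}\label{S5}

In this section we improve the upper bound for points on opposite sides. The kernel is compared with the kernel of an operator which is symmetric under reflection.

\begin{prop}\label{pcross}
If $x\in\Omega_+$, $y\in\Omega_-$ and $t,\varepsilon>0$ then
\[
K_t(x;y)\leq a_\varepsilon\,(\theta_t(x)+\theta_t(y))\,\big(V(x;t^{1/2})\,V(y;t^{1/2})\big)^{-1/2}\,e^{-d(x;y)^2/(4(1+\varepsilon)t)}\;.
\]
\end{prop}

Let $\sigma(x_1,x_2)=(-x_1,x_2)$. Define $\tilde C=C$ on $\Omega_+$ and $\tilde C(x)=\sigma\,C(\sigma x)\,\sigma$ on $\Omega_-$. Then $\tilde C$ satisfies (\ref{eC}), so all the preceding results apply to the corresponding $\tilde h$, $\tilde H$, $\tilde K$ and $\tilde d$. Moreover $D(\tilde h)=D(h)$ and $\tilde d\sim d$, and both $\tilde K$ and $\tilde d$ are invariant under $\sigma$. The symmetry gives a lower bound close to the hyperplane.

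\begin{lemma}\label{lslab}
If $0<|\xi_x|<\eta\leq s^{1/2}$ and $Y=Q(x;2s^{1/2})\cap\{|\xi|<\eta\}$ then
\[
\int_Ydz\,\tilde K_s(x;z)\geq a\,\frac{\eta\,\mu(\eta)}{s^{1/2}\mu(s^{1/2})}\;.
\]
\end{lemma}

\begin{proof}
The set $Y$ is $\sigma$-invariant. Let $\pi^\pm$ denote the masses $\pi^\pm_{s/3,\Lambda}$ for $\tilde K$, so that $\pi^\pm(\sigma z)=\pi^\mp(z)$. Fix $\Lambda$ so large that $\pi^++\pi^-\geq1/2$ and $\tilde d(x;z)\leq\Lambda(s/3)^{1/2}$ on $Y$. By Lemma~\ref{lH}.III,
\[
\tilde K_s(x;z)+\tilde K_s(x;\sigma z)\geq a\,\frac{(\pi^+(x)+\pi^-(x))(\pi^+(z)+\pi^-(z))}{V(x;s^{1/2})}\geq\frac{a}{4\,V(x;s^{1/2})}
\]
for $z\in Y\cap X$. Finally $|Y|/V(x;s^{1/2})\sim\eta\,\mu(\eta)/(s^{1/2}\mu(s^{1/2}))$ by Proposition~\ref{pgeo}.II.
\end{proof}

The next lemma uses a potential as a barrier, as in the hitting estimates of \cite{GSC02}, together with the exponential weights of Davies \cite{Dav}.

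\begin{lemma}\label{lbar}
Let $y\in X$ and $\rho,t,\varepsilon>0$. If $x\in\Omega_\pm$ then
\[
\int_{\Omega_\mp}dz\,K_t(x;z)\,e^{-\rho\,d(z;y)}\leq a_\varepsilon\,\theta_t(x)\,e^{(1+\varepsilon)\rho^2t-\rho\,d(x;y)}\;.
\]
\end{lemma}

\begin{proof}
It suffices to consider the upper signs. Set
\[
\varphi=-d(\cdot\,;y)\;,\qquad f=\one_{\Omega_-}e^{\rho\varphi}\;,\qquad\lambda=(1+\varepsilon)\rho^2+t^{-1}\;,\qquad u_s=e^{-\lambda s}S_sf\;.
\]
Then $e^{\rho\varphi}\in L_1\cap L_\infty$ by (\ref{eV}), and (\ref{eDav}) and (\ref{eint1}) give
\begin{equation}\label{eus}
u_s\leq a_\varepsilon\,e^{\rho\varphi}\qquad(s\geq0)\;.
\end{equation}

\step{1} We construct the barrier. Let $\tilde\varphi(z)=\varphi(|z_1|,z_2)$. If $\psi$ is a trial function for $d$, then $z\mapsto\psi(|z_1|,z_2)$ is a trial function for $\tilde d$. Hence $|\tilde\varphi(z)-\tilde\varphi(z')|\leq\tilde d(z;z')$. For $0<\eta<\lambda^{-1/2}$ define
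\[
g=(\eta\,\mu(\eta))^{-1}\one_{\{|\xi|<\eta\}}\,e^{\rho\tilde\varphi}\in L_2\;,\qquad U=(\lambda+\tilde H)^{-1}g=\int_0^\infty ds\,e^{-\lambda s}e^{-s\tilde H}g\;.
\]
Suppose $0<\xi_x<\eta$ and $\eta^2\leq s\leq\lambda^{-1}$. On the set $Y$ of Lemma~\ref{lslab} one has $\rho\,\tilde d(x;z)\leq a\,\rho\,s^{1/2}\leq a$. Therefore
\begin{equation}\label{eUlow}
U(x)\geq a\,e^{\rho\varphi(x)}\int_{\eta^2}^{1/\lambda}\frac{ds}{s^{1/2}\mu(s^{1/2})}=2a\,e^{\rho\varphi(x)}R(\eta,\lambda^{-1/2})\;.
\end{equation}
Suppose instead $\xi_x>2\eta$. Then $\tilde d(x;z)\geq a\,\xi_x$ on the support of $g$. Apply (\ref{eDav}) to $\tilde K$, use half of the Gaussian exponent for this lower bound, and estimate the other half by (\ref{eint2}). With Lemma~\ref{ltheta}.III this gives
\begin{equation}\label{eUup}
U(x)\leq a_\varepsilon\,e^{\rho\varphi(x)}\int_0^\infty ds\,\frac{e^{-s/t-\omega_\varepsilon\xi_x^2/s}}{s^{1/2}\mu(s^{1/2})}\leq a'_\varepsilon\,e^{\rho\varphi(x)}R(\xi_x\wedge t^{1/2},2t^{1/2})\;.
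\end{equation}

\step{2} We compare $u_s$ with $U$. By (\ref{eus}) and (\ref{eUlow}) there is a $b=a_\varepsilon/R(\eta,\lambda^{-1/2})$ such that $u_s\leq b\,U$ on $\{0<\xi<\eta\}$ for all $s$. Hence
\[
\psi_s=\one_{\Omega_+}(u_s-b\,U)_+=\chi\,(u_s-b\,U)_+\;,
\]
where $\chi$ is a smooth function of $x_1$ which equals $0$ for $\xi\leq0$ and $1$ for $\xi\geq\eta$. Since $\chi$ and $\Gamma(\chi)$ are bounded, $\psi_s\in D(h)$ for $s>0$. Since $C=\tilde C$ on $\Omega_+$, one has $h(U,\psi_s)+\lambda(U,\psi_s)=(g,\psi_s)\geq0$. Consequently
\[
\frac12\frac{d}{ds}\|\psi_s\|_2^2=-h(u_s,\psi_s)-\lambda(u_s,\psi_s)=-h(\psi_s)-\lambda\|\psi_s\|_2^2-b\,(g,\psi_s)\leq0\;.
\]
But $\psi_s\to0$ in $L_2$ as $s\to0$, because $f=0$ on $\Omega_+$. Thus $u_t\leq b\,U$ almost everywhere on $\Omega_+$.

\step{3} Insert (\ref{eUup}), use the continuity of $S_tf$ on $X$, and let $\eta\to0$. This gives
\[
(S_tf)(x)\leq a_\varepsilon\,e^{\lambda t}e^{\rho\varphi(x)}\,R(\xi_x\wedge t^{1/2},2t^{1/2})/R(0,\lambda^{-1/2})
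\]
for all $x\in\Omega_+$. The right side is zero if $R(0,1)=\infty$. Otherwise Lemma~\ref{ltheta}.II gives
\[
R(0,2t^{1/2})/R(0,\lambda^{-1/2})\leq2(\lambda t)^{1/2}\leq a_\varepsilon\,e^{\varepsilon\rho^2t}\;.
\]
The lemma follows on replacing $\varepsilon$ by $\varepsilon/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pcross}]
Split the integral $K_t(x;y)=\int dz\,K_{t/2}(x;z)K_{t/2}(z;y)$ over $\Omega_-$ and $\Omega_+$. On $\Omega_-$ use
\[
K_{t/2}(z;y)\leq a_\varepsilon\,V(y;t^{1/2})^{-1}e^{(1+\varepsilon)\rho^2t/2-\rho\,d(z;y)}\;,
\]
which follows from (\ref{eDav}), and then apply Lemma~\ref{lbar}. On $\Omega_+$ do the same with $x$ and $y$ interchanged. Since $\theta_{t/2}\sim\theta_t$,
\[
K_t(x;y)\leq a_\varepsilon\Big(\frac{\theta_t(x)}{V(y;t^{1/2})}+\frac{\theta_t(y)}{V(x;t^{1/2})}\Big)\,e^{(1+\varepsilon)\rho^2t-\rho\,d(x;y)}\;.
\]
Choose $\rho=d(x;y)/(2(1+\varepsilon)t)$. By (\ref{eV}) each volume can be replaced by the geometric mean of the two, at the cost of a power of $1+d(x;y)^2/t$. This is absorbed by a change of $\varepsilon$.
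\end{proof}

\section{Crossing estimates}\label{S6}

In this section we estimate the mass
\[
p_t(x)=\int_{x_1y_1<0}dy\,K_t(x;y)
\]
which has crossed the hyperplane at time $t$. Lemma~\ref{ltheta}.I gives $\theta_t(x)+\theta_t(y)\leq a\,\theta_t(x)\,v_t(y)$. So Proposition~\ref{pcross} and (\ref{eint1}) imply
\begin{equation}\label{ep}
p_t(x)\leq a\,\theta_t(x)\;,\qquad\int_{\{x_1y_1<0\}\setminus T_\Lambda(x;t)}dy\,K_t(x;y)\leq a\,\theta_t(x)/\Lambda\;.
\end{equation}
The main point is that the first bound can be reversed, and that a fixed proportion of the mass is always found on the initial side.

\begin{prop}\label{pmass}
One has $1-p_t(x)\geq a$ for all $x\in X$ and $t>0$. If $|\xi_x|\leq t^{1/2}$ then also $p_t(x)\geq a\,\theta_t(x)$.
\end{prop}

If $R(0,1)=\infty$ then $p_t=\theta_t=0$ and there is nothing to prove. So we assume $R(0,1)<\infty$ for the rest of the section. We begin with a single scale. The first step is the familiar semigroup formula for the variance (see, for example, \cite{BGL}).

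\begin{lemma}\label{lone}
If $\Lambda\geq1$ and $t^{1/2}/\Lambda\leq|\xi_x|\leq\Lambda t^{1/2}$ then $p_t(x)\geq a_\Lambda\,\kappa_t$.
\end{lemma}

\begin{proof}
Let $r=t^{1/2}$ and let $E\subseteq\Ri^m$ be the ball with centre $x_2$ and radius $rW(r)$. Set
\[
Z_\pm=\{r<\pm\xi<2r\}\times E\;,\qquad Z=\{|\xi|<2r\}\times E\;,\qquad V_0=|Z_+|=|Z_-|\;.
\]
Then $Z$ has diameter at most $a\,r$, and $V_0\sim r\,\mu(r)\,|E|\sim V(z;r)$ for $z\in Z$. Write $\langle u\rangle_\pm$ for the average of $u$ over $Z_\pm$, and put $P(s)=\langle p_s\rangle_++\langle p_s\rangle_-$.

\step{1} Let $g=V_0^{-1}\one_{Z_+\cup Z_-}$, let $f$ be the indicator function of a bounded open subset of $\Omega_+$, and let $u_s=S_sf$. The function $F(s)=(S_sg,u_{t-s}^2)$ is continuous on $[0,t]$ and continuously differentiable on $(0,t)$. The bounded elements of $D(h)$ form an algebra, and the Leibniz rule gives
\[
F'(s)=-h(S_sg,u_{t-s}^2)+2\,h(u_{t-s}\,S_sg,u_{t-s})=2\int(S_sg)\,\Gamma(u_{t-s})\;.
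\]
Since $f^2=f$, it follows that
\begin{equation}\label{evar}
(g,u_t(1-u_t))=2\int_0^tds\int(S_sg)\,\Gamma(u_{t-s})\;.
\end{equation}

\step{2} We bound the right side of (\ref{evar}) from below. Let $s\in[t/3,2t/3]$ and $z\in Z\cap X$. By (\ref{etail}), half the mass of $K_{s/2}(z;\cdot)$ lies in $T_{\Lambda_0}(z;s/2)$ for a fixed $\Lambda_0$. Each point of this set is on the same side as one of $Z_\pm$. So $S_{s/2}g\geq a/V_0$ on the set, by Lemma~\ref{lH}.II. Hence $S_sg\geq a/V_0$ on $Z\cap X$.

Next let $u\in C_c^\infty$ and $y\in Z_+$. The Cauchy--Schwarz inequality gives
\[
|u(y)-u(\sigma y)|^2\leq2\,R(0,2r)\int_{-2r}^{2r}d\xi\,\mu(|\xi|)\,|\partial_\xi u(\xi,y_2)|^2\;.
\]
Average over $Z_+$ and note that $R(0,2r)/|E|\sim t/(\kappa_tV_0)$. One obtains
\[
V_0^{-1}\int_Z\Gamma(u)\geq a\,\kappa_t\,t^{-1}\,(\langle u\rangle_+-\langle u\rangle_-)^2\;,
\]
and this extends to $u\in D(h)$ by closure. Therefore
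\[
(g,u_t(1-u_t))\geq a\,\kappa_t\,t^{-1}\int_{t/3}^{2t/3}ds\,(\langle u_s\rangle_+-\langle u_s\rangle_-)^2\;.
\]
Now let $f$ increase to $\one_{\Omega_+}$. Then $u_s$ tends to $1-p_s$ on $\Omega_+$ and to $p_s$ on $\Omega_-$. So
\[
P(t)\geq a\,\kappa_t\,t^{-1}\int_{t/3}^{2t/3}ds\,(1-P(s))^2\;.
\]
Integration of Lemma~\ref{lH}.I over $z$ in a half-space gives $P(s)\leq a_1P(t)$ for $s\in[t/3,2t/3]$. Thus either $P(t)\geq1/(2a_1)$, or $P(s)\leq1/2$ throughout this interval. Since $\kappa_t\leq1$, in both cases $P(t)\geq a\,\kappa_t$.

\step{3} It follows that $p_t(y)\geq a\,\kappa_t$ for some $y\in Z_+\cup Z_-$. We do not know on which side $y$ lies, but the symmetry of the kernel makes this irrelevant. One has $\theta_t(y)\leq2\kappa_t$. So by (\ref{ep}) there is a fixed $\Lambda_1$ such that half of $p_t(y)$ comes from $T_{\Lambda_1}(y;t)$. Hence this set contains a point $y'$, on the side opposite to $y$, with
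\[
K_t(y;y')=K_t(y';y)\geq a\,\kappa_t/V_0\;.
\]
One of $y,y'$ is on the side of $x$. Apply Lemma~\ref{lH}.I to move that point to $x$, and again to move the other point to any $z$ in the set $Z_\pm$ opposite to $x$. This gives $K_{3t}(x;z)\geq a_\Lambda\kappa_t/V_0$, and so $p_{3t}(x)\geq a_\Lambda\kappa_t$. Finally replace $t$ by $t/3$ and $\Lambda$ by $2\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pmass}]
Integration of Lemma~\ref{lH}.II over $Q(y;t^{1/2}/(2\Lambda))$ gives
\begin{equation}\label{estay}
1-p_t(y)\geq a_\Lambda\qquad\text{if }|\xi_y|\geq t^{1/2}/\Lambda\;.
\end{equation}
Fix $x\in X$. Let $\Omega$ be either half-space, let $\Omega'$ be the other, and set $q(t)=\int_\Omega dy\,K_t(x;y)$. The semigroup law and conservation give
\begin{equation}\label{ebal}
q(2t)=\int_\Omega dy\,K_t(x;y)\,(1-p_t(y))+\int_{\Omega'}dy\,K_t(x;y)\,p_t(y)\;.
\end{equation}
We claim that there are $c>0$ and $0<q_1\leq q_0\leq1/2$, depending only on $m,A,\gamma_1,\gamma_2$, such that for $t\geq\xi_x^2$
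\begin{equation}\label{erec}
q(2t)\geq\begin{cases}q(t)+c\,\kappa_t&\text{if }q(t)\leq q_0,\\ q_1&\text{if }q(t)\geq q_0.\end{cases}
\end{equation}

First suppose $q(t)\leq1/2$. By (\ref{etail}) there is a fixed $\Lambda_0$ such that $K_t(x;\cdot)$ has mass at least $1/4$ in $\Omega'\cap T_{\Lambda_0}(x;t)$. On this set $|\xi_y|\sim t^{1/2}$, because $|\xi_x|\leq t^{1/2}$. So by Lemma~\ref{lone} the last integral in (\ref{ebal}) is at least $3c\,\kappa_t$ for a fixed $c>0$.

On the other hand $p_t\leq a\,\kappa_tv_t$ by (\ref{ep}), and $v_t\leq a\,\Lambda^\nu$ on $T_\Lambda(x;t)$. Hence (\ref{etail}) gives
\[
\int_\Omega dy\,K_t(x;y)\,p_t(y)\leq a\,\kappa_t\,(\Lambda^{-1}+\Lambda^\nu q(t))
\]
for every $\Lambda\geq1$. Choose $\Lambda$ with $a/\Lambda\leq c$, and then $q_0\leq1/2$ with $a\,\Lambda^\nu q_0\leq c$. The first case of (\ref{erec}) follows.

If $q(t)\geq q_0$ then, for another fixed $\Lambda$, the set $\Omega\cap T_\Lambda(x;t)$ carries mass at least $q_0/2$. The second case now follows from (\ref{estay}) and the first integral in (\ref{ebal}).

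Let $t\geq\xi_x^2$. Write $t=t_k$, where $t_j=2^jt_0$ and $\xi_x^2\leq t_0<2\xi_x^2$. Induction using (\ref{erec}) gives
\begin{equation}\label{eind}
q(t)\geq q_1\wedge\Big(q(t_0)+c\sum_{j=0}^{k-1}\kappa_{t_j}\Big)\;.
\end{equation}
If $x\in\Omega$ then $q=1-p_{\,\cdot}(x)$, and $q(s)\geq a$ for $s\leq2\xi_x^2$ by (\ref{estay}). With (\ref{eind}) this proves the first statement.

If $x\in\Omega'$ then $q=p_{\,\cdot}(x)$, and $q(t_0)\geq a\,\kappa_{t_0}$ by Lemma~\ref{lone}. By Lemma~\ref{ltheta}.II the bracket in (\ref{eind}) is then at least $a\sum_{j=0}^k\kappa_{t_j}$. The intervals $[t_j^{1/2}/2,2t_j^{1/2}]$ cover $[|\xi_x|,2t^{1/2}]$, so
\[
\sum_{j=0}^k\kappa_{t_j}\geq\frac{a}{R(0,2t^{1/2})}\sum_{j=0}^kR(t_j^{1/2}/2,2t_j^{1/2})\geq a\,\theta_t(x)\;.
\]
Since $\theta_t\leq1$, the second statement follows.
\end{proof}

\section{Kernel bounds}\label{S7}

We can now prove the principal result.

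\begin{thm}\label{tmain}
Assume $(\ref{eC})$ and $(\ref{ew})$, and define $\Theta_t$ by $(\ref{etheta})$. There are $a,\omega>0$, and for each $\varepsilon>0$ there is an $a_\varepsilon>0$, such that
\[
a\,\Theta_t(x;y)\,\frac{e^{-\omega d(x;y)^2/t}}{V(x;t^{1/2})}\;\leq\; K_t(x;y)\;\leq\; a_\varepsilon\,\Theta_t(x;y)\,\frac{e^{-d(x;y)^2/(4(1+\varepsilon)t)}}{\big(V(x;t^{1/2})\,V(y;t^{1/2})\big)^{1/2}}
\]
for all $t>0$ and all $x,y$ with $x_1y_1\neq0$. The constants depend on the operator only through $m,A,\gamma_1,\gamma_2$.
\end{thm}

\begin{proof}
The upper bound is given by Propositions~\ref{pup} and \ref{pcross}. For the lower bound there are three cases.

\smallskip\noindent{\bf Case 1}\quad $x,y\in\Omega_\pm$. By Proposition~\ref{pmass} and (\ref{etail}), one has $\pi^\pm_{t,\Lambda}\geq a$ on $\Omega_\pm$ for all large $\Lambda$. So Lemma~\ref{lH}.III gives, for each $\Lambda$,
\begin{equation}\label{enear}
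K_s(z;z')\geq a_\Lambda\,V(z;s^{1/2})^{-1}\qquad\text{if }z,z'\in\Omega_\pm\text{ and }d(z;z')\leq\Lambda s^{1/2}\;.
\end{equation}
We conclude by Aronson's chaining argument \cite{Aro}. Let $N$ be the least integer exceeding $d(x;y)^2/t$ and set $s=t/N$. The points of Proposition~\ref{pgeo}.III satisfy $d(z_j;z_{j+1})\leq a\,s^{1/2}$. Write $K_t$ as the $N$-fold convolution of $K_s$, and restrict the $j$-th variable to $Q(z_j;s^{1/2})\cap\Omega_\pm$. This set has measure comparable to $V(z_j;s^{1/2})$. Hence (\ref{enear}) gives
\[
K_t(x;y)\geq a^N\,V(x;s^{1/2})^{-1}\geq a'\,G^\omega_t(x;y)\;.
\]

\smallskip\noindent{\bf Case 2}\quad $x\in\Omega_\pm$, $y\in\Omega_\mp$ and $|\xi_x|\leq t^{1/2}$. By Proposition~\ref{pmass} and (\ref{ep}), one has $\pi^\mp_{t,\Lambda}(x)\geq a\,\theta_t(x)$ for a fixed $\Lambda$. If $z\in T_\Lambda(x;t)\cap\Omega_\mp$ then $K_t(z;y)\geq a\,G^\omega_t(x;y)$ by Case~1, with a larger $\omega$. Therefore
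\[
K_{2t}(x;y)\geq a\,\theta_t(x)\,G^\omega_t(x;y)\;.
\]

\smallskip\noindent{\bf Case 3}\quad $x\in\Omega_\pm$, $y\in\Omega_\mp$ and $|\xi_x|>t^{1/2}$. Let
\[
Z=\{z:t^{1/2}/2<\pm\xi_z<t^{1/2},\ |z_2-x_2|<t^{1/2}W(t^{1/2})\}\subseteq Q(x;|\xi_x|)\;.
\]
For $z\in Z$ one has $d(x;z)\leq a\,|\xi_x|\leq a'd(x;y)$, $\theta_t(z)\geq\theta_t(x)$ and $V(z;t^{1/2})\sim|Z|$. So Cases~1 and 2 give
\[
K_{3t}(x;y)\geq\int_Zdz\,K_t(x;z)\,K_{2t}(z;y)\geq a\,\theta_t(x)\,G^\omega_t(x;y)\;.
\]

For given $t$, apply Case~2 at time $t/2$ if $\xi_x^2\leq t/2$, and Case~3 at time $t/3$ otherwise. By Lemma~\ref{ltheta}.II this yields $K_t(x;y)\geq a\,\theta_t(x)\,G^\omega_t(x;y)$ whenever $x_1y_1<0$. By the symmetry of $K_t$ and (\ref{eV}), the same holds with $\theta_t(y)$ in place of $\theta_t(x)$ after increasing $\omega$.
\end{proof}

\section{Applications}\label{S8}

We finish by evaluating $\Theta_t$ for power weights and deriving two criteria for general weights. Each depends only on $w_1$.

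\subsection{Power weights}

Let $H$ be an operator of \cite{RS08} with $n=1$. In this subsection the constants may depend on the four exponents. If $\delta_1\vee\delta_1'<1/2$ then $\Theta_t\sim1$, and if $\delta_1\geq1/2$ then $\theta_t=0$. In these cases Theorem~\ref{tmain} recovers the bounds of \cite{RS14}, Theorems~1.2 and 1.3. The remaining range is as follows.

\begin{cor}
Let $\delta_1<1/2\leq\delta_1'$. Then $K_t$ satisfies two-sided Gaussian bounds within each half-space. If $x_1y_1<0$ and $s=|x_1|\wedge|y_1|$, the bounds of Theorem~$\ref{tmain}$ hold with
\[
\Theta_t(x;y)\sim\begin{cases}\big(1+s\wedge t^{1/(2-2\delta_1')}\big)^{1-2\delta_1'}&\text{if }\delta_1'>1/2,\\[6pt]\dfrac{\log(2+t/(1+s))}{\log(2+t)}&\text{if }\delta_1'=1/2.\end{cases}
\]
\end{cor}

\begin{proof}
For $t\leq1$ both sides are comparable to one. For $t\geq1$ one has $r_t\sim t^{1/(2-2\delta_1')}$, and $r_{4t}\geq2r_t$ because $\ell$ is concave. The denominator in (\ref{etheta}) is comparable to $1$ in the first case and to $\log(2+t)$ in the second. Direct integration of the numerator gives the stated expressions.
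\end{proof}

In particular (\ref{eRS}) overestimates the kernel by an unbounded factor. If $|x_1|=r_t$ and $t\geq2$, then $V(x;t^{1/2})\,K_t(x;\sigma x)$ is comparable to $t^{-(2\delta_1'-1)/(2-2\delta_1')}$ in the first case and to $1/\log t$ in the second.

\subsection{Gaussian lower bounds}

The condition in the next statement is Muckenhoupt's $A_2$-condition for $w_1(|\cdot|)^2$ on intervals centred at the origin. The $A_2$-condition is the classical sufficient hypothesis in the regularity theory of \cite{FKS}. Here it is also necessary.

\begin{cor}
There are $a,\omega>0$ such that $K_t\geq a\,G_t^\omega$ on $X\times X$ for all $t>0$ if, and only if,
\[
\sup_{s>0}\;s^{-1}w_1(s)^2\int_0^sw_1^{-2}<\infty\;.
\]
\end{cor}

\begin{proof}
Since $\ell(s)\sim s/w_1(s)$, the condition is equivalent to $\inf_t\kappa_t>0$. If it holds then $\Theta_t$ is bounded below by Lemma~\ref{ltheta}.I. Conversely, if $\xi_x=t^{1/2}$ then $d(x;\sigma x)\sim t^{1/2}$, and Theorem~\ref{tmain} gives $V(x;t^{1/2})\,K_t(x;\sigma x)\leq a\,\kappa_t$.
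\end{proof}

\subsection{The Liouville property}

Call $u\in L_\infty$ invariant if $S_tu=u$ for all $t>0$. Such a function has a version which is continuous on $X$.

\begin{cor}
Every invariant function is constant if, and only if, $\int_0^1w_1^{-2}<\infty$ and $\int_1^\infty w_1^{-2}=\infty$.
\end{cor}

\begin{proof}
Under these conditions $\theta_t(x)\to1$ as $t\to\infty$ for each $x\in X$. Given $x,x'\in X$, Theorem~\ref{tmain} then shows that, for large $t$, both $K_t(x;\cdot)$ and $K_t(x';\cdot)$ exceed $a/V(x;t^{1/2})$ on $B(x;t^{1/2})\cap X$. The constant $a$ is independent of $x$ and $x'$. Hence $|u(x)-u(x')|\leq(1-a)\,{\rm osc}\,u$ for every real invariant $u$, and so ${\rm osc}\,u=0$.

If $\int_0^1w_1^{-2}=\infty$ then $\one_{\Omega_+}$ is invariant. Finally suppose that both integrals are finite. For $t\geq\xi_x^2$, (\ref{ep}) gives $p_t(x)\leq a\,R(|\xi_x|,\infty)/R(0,2|\xi_x|)$. This is at most $1/4$ if $|\xi_x|\geq b$, for a suitable $b$. Any weak$^*$ limit point of $T^{-1}\int_0^Tdt\,S_t\one_{\Omega_+}$ as $T\to\infty$ is invariant. It is at least $3/4$ on $\{\xi\geq b\}$ and at most $1/4$ on $\{\xi\leq-b\}$, so it is not constant.
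\end{proof}

Thus for $\delta_1<1/2=\delta_1'$ the Liouville property holds although the global Gaussian lower bound fails.

\end{document}
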